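\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\FF}{{\mathbb{F}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Groups of algebraic operators of bounded degree
and the restricted Burnside problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

The restricted Burnside problem asks whether the order of a finite group
with $m$ generators and exponent $n$ is bounded in terms of $m$ and $n$.
It was solved affirmatively by Kostrikin \cite{Ko} for prime $n$ and by
Zelmanov \cite{Z1,Z2} for prime powers. The general case follows by the
reduction of Hall and Higman \cite{HH} and the classification of finite
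simple groups. Infinite finitely generated groups of finite exponent were
found by Novikov and Adian \cite{NA}. The parallel question for rings is the
Kurosh problem. In bounded degree it was solved by Jacobson, Kaplansky and
Levitzki (\cite{J1,Ka,Le}): a finitely generated algebra whose elements are
all algebraic of bounded degree is finite dimensional.

In this paper we solve the problem that lies between these two. The relation
$g^n=1$ is replaced by an arbitrary polynomial equation of degree $n$, which
may depend on $g$ and is imposed on the elements of the group only.
More precisely, let $K$ be a field and $F_m$ the free group of rank $m$.
For each $w\in F_m$ choose a monic polynomial $P_w\in K[T]$ of degree $n$,
and let $B(P)$ be the quotient of the group algebra $KF_m$ by the relations
\begin{equation}\label{rel}
P_w(w)=0,\qquad w\in F_m .
\end{equation}
If all $P_w$ equal $T^n-1$, then $B(P)$ is the group algebra of the free
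Burnside group. For other $P$, the quotients of $B(P)$ are the algebras
spanned by $m$-generator groups of operators whose minimal polynomials have
degree at most $n$. One then has two questions. Are the dimensions of the
finite dimensional quotients of $B(P)$ bounded in terms of $m$ and $n$?
And how can a quotient of $B(P)$ be infinite dimensional?

The classical theorems do not answer these questions. The elements of the
group may have large or infinite order, and their linear combinations are not
assumed to be algebraic. Shirshov's theorem \cite{Sh} gives finite
dimensionality from the algebraicity of words, but it requires a polynomial
identity, and its bound depends on the degree of that identity. It has been
applied to representations of fixed dimension in \cite{FGG}, and
Burnside-type problems for PI representations are studied in \cite{AP}.
The unipotent case $P_w=(T-1)^n$ of the first question is a standard
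consequence of the theorems of Kostrikin and Zelmanov. Irreducible compact
groups generated by a conjugacy class with few eigenvalues are studied in
\cite{LRW}. We know of no earlier answer to either question for general $P$.

We show that the answer to the first question is yes. There is a function
$f(m,n)$ such that every finite dimensional quotient of $B(P)$ has dimension
at most $f(m,n)$, for all $K$ and all $P$ ({\it the restricted Burnside
theorem}, Theorem \ref{rb}). No semisimplicity is assumed.

The answer to the second question is that ordinary Burnside groups are the
only source of infinite dimensional examples. Namely, there is an explicit
number $N$, depending only on $n$, such that in any group of operators of
degree at most $n$, on a space of any dimension, the $N$-th powers generate
a locally finite algebra ({\it the power theorem}, Theorem \ref{pow}).
Consequently, for a finitely generated group $\Gamma$, all representations
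of bounded degree span finite dimensional algebras if and only if all
quotients of $\Gamma$ of finite exponent are finite (Theorem \ref{crit}).

The paper is arranged as follows.

In Section 2, we state the two main theorems and the two results on finite
groups that we use.

In Section 3, we enlarge a group of bounded degree to a maximal monoid of the
same degree. This monoid is defined by equations of bounded degree, so the
$N$-th power of any of its invertible elements lies in its identity component.

In Section 4, we prove that a connected monoid of bounded degree spans a
locally finite algebra. An idempotent of the monoid allows one to lower the
degree. If there are no idempotents, we replace the generators by a formal
deformation of the identity. This makes the group residually nilpotent,
so that Zelmanov's theorem applies.

In Section 5, we deduce the main theorems.

Section 6 contains applications. It also shows that in degree $3$ the
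algebras $B(P)$ are themselves finite dimensional.

{\bf Remark 1.} Invertibility is essential. Consider the quotient of the free
algebra on three letters by all words that contain a square or have length
greater than $\ell$. Every nonempty word has square zero in it. Its dimension
tends to infinity with $\ell$, because there are arbitrarily long square-free
words (see \cite{MH}). Thus Theorem \ref{rb} is false for monoids.

{\bf Remark 2.} Applied to the regular representation of a finite group,
Theorem \ref{rb} gives the solution of the restricted Burnside problem. We use
that solution in the proof and do not reprove it. The function $f$ comes from
a compactness argument, and we give no estimate for it. The power theorem uses
Zelmanov's theorem only for prime power exponents, and is independent of the
classification of finite simple groups.

{\bf Remark 3.} The idea of replacing a linear group by an algebraic envelope
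of bounded complexity is due to Nori \cite{No} and to Larsen and Pink
\cite{LP}. Their bounds depend on the dimension of the representation, which
is not available here. The use of idempotents in the closure of a torus is
standard in the theory of algebraic monoids \cite{Pu}, and the use of locally
finite ideals comes from the work on the Kurosh problem \cite{J2}.

\section{Groups of bounded degree}

\subsection{Definitions}

Let $A$ be an associative algebra with unit over a field $K$. For $S\subset A$
we denote by $K[S]$ the unital subalgebra generated by $S$. The {\it degree}
of $a\in A$ is $\dim K[a]$. A subset of $A$ {\it has degree $\le n$} if all its
elements do. By a monoid in $A$ we mean a multiplicatively closed subset
containing $1$, and by a group in $A$ a subgroup of $A^\times$. The
{\it eigenvalues} of an algebraic element are the roots of its minimal
polynomial.

An algebra, or an ideal, is {\it locally finite} if each of its finite subsets
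generates a finite dimensional subalgebra. Degrees of elements and dimensions
of the subalgebras $K[S]$ are unchanged by extension of the ground field.

For a group $G$, let $G^e$ be the subgroup generated by all $e$-th powers.
Throughout the paper $n\ge1$, and
$$
d=\frac{n(n+1)}{2},\qquad N=N(n)=(d^{\,n})!\,.
$$

\subsection{The main theorems}

\begin{theorem}\label{pow} (the power theorem)
Let $G$ be a group of degree $\le n$ in an arbitrary algebra over a field $K$.
Then the algebra $K[G^N]$ is locally finite.
\end{theorem}

\begin{theorem}\label{rb} (the restricted Burnside theorem)
There is a function $f(m,n)$ with the following property. If $G$ is an
$m$-generator group of degree $\le n$ in a finite dimensional algebra over
any field $K$, then $\dim K[G]\le f(m,n)$.
\end{theorem}

The proofs are given in Section 5.

\subsection{Results on finite groups}

We will use the following two theorems.

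\begin{theorem}\label{zel} (\cite{Z1,Z2,HH})
There is a function $\beta(m,e)$ such that every finite $m$-generator group
of exponent dividing $e$ has order at most $\beta(m,e)$.
\end{theorem}

\begin{theorem}\label{ns} (Nikolov and Segal, \cite[Theorem 2]{NS})
There is a function $\delta(m,e)$ such that for every finite $m$-generator
group $G$, the subgroup $G^e$ is generated by $\delta(m,e)$ elements which
are $e$-th powers in $G$.
\end{theorem}

\section{Maximal monoids}

In Sections 3 and 4 the field $K$ is algebraically closed, unless stated
otherwise.

\subsection{Irreducible subsets}

An element $a\in A$ has degree $\le n$ if and only if
$$
\Phi_n(a):=1\wedge a\wedge a^2\wedge\dots\wedge a^n=0
\quad\text{in }\Lambda^{n+1}A .
$$
On every finite dimensional subspace of $A$, the map $\Phi_n$ is polynomial
and homogeneous of degree $d$.

We call $X\subset A$ {\it irreducible} if it lies in a finite dimensional
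subspace and is irreducible in the Zariski topology. We do not require $X$ to
be closed. If $X$ and $Y$ are irreducible, then so is the set of products $XY$.
We write $X^{(\ell)}$ for the product $X\cdots X$ of $\ell$ factors.

For a monoid $M$, let $M^\circ$ be the union of all irreducible subsets of $M$
containing $1$. It is a submonoid. We say that $M$ is {\it connected} if
$M=M^\circ$. The monoid $M^\circ$ is always connected. Any finite subset of a
connected monoid lies in a single irreducible subset of it containing $1$,
namely a product of such subsets. The image of a connected monoid under a
homomorphism of algebras is connected.

\begin{lemma}\label{gen}
Let $X\subset A$ be an irreducible subset of degree $\le n$ containing $1$.
Then the elements of $X$ which are invertible in $A$ are dense in $X$.
\end{lemma}

\begin{proof}
Let $U$ be the span of $X^{(n)}$. It is finite dimensional and contains $K[x]$
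for all $x\in X$. The set of $x\in X$ such that $u\mapsto xu$ is injective on
$U$ is open and contains $1$, so it is dense. Such an $x$ is not a zero divisor
in the finite dimensional algebra $K[x]$, and is therefore invertible.
\end{proof}

\subsection{The equations of a maximal monoid}

By Zorn's lemma, every monoid of degree $\le n$ in $A$ is contained in one that
is maximal among the monoids of degree $\le n$ in $A$. We call the latter
{\it $n$-maximal}.

\begin{lemma}\label{eq}
Let $M$ be $n$-maximal, and let $W\subset A$ be a finite dimensional subspace.
Then $M\cap W$ is the set of common zeros of a family of homogeneous
polynomials of degree $d$ on $W$. In particular, it is Zariski closed and
stable under multiplication by scalars.
\end{lemma}

\begin{proof}
Let $Z\subset W$ be the set of common zeros of all homogeneous polynomials of
degree $d$ that vanish on $M\cap W$. We claim that any product of elements of
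$M\cup Z$ has degree $\le n$. We use induction on the number of factors that
do not belong to $M$. If there are none, the claim is clear. Otherwise write
the product as $uzv$, where $z\in Z\setminus M$ is one of the factors. The map
$x\mapsto\Phi_n(uxv)$ is homogeneous of degree $d$ on $W$, and it vanishes on
$M\cap W$ by the induction assumption. Hence it vanishes at $z$, which proves
the claim. Since $M$ is maximal, $Z\subset M$.
\end{proof}

The point of this argument is that the factors are replaced one at a time.
This is why $d$ does not depend on the length of the product.

\begin{proposition}\label{comp}
Let $M$ be $n$-maximal, and let $g\in M$ be invertible in $A$. Then
$H=M\cap K[g]^\times$ is a closed subgroup of the algebraic group
$K[g]^\times$, containing $g$. Its identity component $H^0$ contains $g^N$ and
the nonzero scalars. In particular, $g^{-1}\in M$ and $g^N\in M^\circ$.
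\end{proposition}

\begin{proof}
The element $g$ is invertible in the finite dimensional algebra $K[g]$, so
$g\in H$. By Lemma \ref{eq}, $H$ is a closed submonoid of $K[g]^\times$. For
$h\in H$ the chain of closed sets $H\supset hH\supset h^2H\supset\cdots$
stabilizes, so $hH=H$. Thus $H$ is a group.

A subset of $K^s$ defined by equations of degree $\le d$ has at most $d^s$
irreducible components. Indeed, by B\'ezout's theorem, the sum of the numbers
$\deg(Y)\,d^{\dim Y}$ over the components $Y$ does not increase when one more
equation is imposed. Now $H$ is open in $M\cap K[g]$, and $\dim K[g]\le n$.
Hence $[H:H^0]\le d^{\,n}$, and $g^N\in H^0$. The nonzero scalars form a
connected subgroup of $H$, so they lie in $H^0$.
\end{proof}

\begin{corollary}\label{inv}
Over any field, if a monoid of degree $\le n$ consists of invertible elements,
then the group it generates has degree $\le n$.
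\end{corollary}

\begin{proof}
Pass to the algebraic closure and embed the monoid in an $n$-maximal one.
The latter contains the inverses by Proposition \ref{comp}.
\end{proof}

\subsection{Idempotents}

\begin{proposition}\label{idem}
Let $M$ be $n$-maximal. Suppose that $g\in M$ is invertible and that $g^N$ has
at least two distinct eigenvalues. Then $M^\circ$ contains an idempotent
$e\ne0,1$.
\end{proposition}

\begin{proof}
Let $H^0$ be as in Proposition \ref{comp}, and let $e_1,\dots,e_s$ be the
primitive idempotents of $K[g]$. The semisimple elements of $K[g]^\times$ are
those lying in $\bigoplus_iKe_i$. The semisimple elements of the connected
commutative group $H^0$ form a torus (\cite[\S15--16]{Hu}). This torus contains
the semisimple part of $g^N$, which is not a scalar. So it has a one-parameter
subgroup $u\mapsto\sum_iu^{a_i}e_i$ in which the integers $a_i$ are not all
equal. Since $H^0$ contains the scalars, we may assume that $\min_ia_i=0$.

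The formula $\gamma(u)=\sum_iu^{a_i}e_i$ now defines a polynomial map
$K\to K[g]$ with $\gamma(1)=1$. Its image is irreducible, and lies in $M$
because $M\cap K[g]$ is closed. Thus $e=\gamma(0)$ is as required.
\end{proof}

\section{Connected monoids}

This section is devoted to the following result.

\begin{theorem}\label{conn}
If $M$ is a connected monoid of degree $\le n$, then $K[M]$ is locally finite.
\end{theorem}

\subsection{Locally finite ideals}

The next lemma is standard (cf. \cite[Chapter X]{J2}).

\begin{lemma}\label{lf}
(i) Every algebra $A$ has a locally finite ideal $L$ such that $A/L$ has no
nonzero locally finite ideals.

(ii) If $e\in A$ is an idempotent and $eAe$ is locally finite, then so is the
ideal $AeA$.
\end{lemma}

\begin{proof}
(i) We first check that if $C$ is an algebra, possibly without unit, with an
ideal $I$ such that $I$ and $C/I$ are locally finite, then $C$ is locally
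finite. Any finite subset of $C$ lies in a finite dimensional subspace $V$ with
$VV\subset V+E$, for some finite dimensional $E\subset I$. The nonunital
subalgebra $D\subset I$ generated by $E$, $VE$, $EV$ and $VEV$ is finite
dimensional and is stable under left and right multiplication by $V$.
So $V+D$ is a finite dimensional subalgebra, as needed. It follows that the sum
$L$ of all locally finite ideals of $A$ is locally finite and has the stated
property.

(ii) A finite subset of $AeA$ lies in the span of finitely many elements
$u_iev_j$. Let $D\subset eAe$ be the finite dimensional subalgebra generated by
$e$ and the elements $ev_ju_ie$. Then $\sum_{i,j}u_iDv_j$ is a finite
dimensional subalgebra containing the given subset.
\end{proof}

\subsection{Lowering the degree}

\begin{proposition}\label{corner}
Let $M$ be a connected monoid of degree $\le n$, and let $e\in M$ be an
idempotent, $e\ne0,1$. Then $eMe$ is a connected monoid of degree $\le n-1$ in
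the algebra $eAe$, whose unit is $e$.
\end{proposition}

\begin{proof}
Since $e\in M$, the set $eMe$ lies in $M$ and is closed under multiplication.
It is the union of the irreducible sets $Y=eXe$, where $X\subset M$ is
irreducible and contains $1$. Each $Y$ contains $e$, so $eMe$ is connected.

Fix such a $Y$. By Lemma \ref{gen} applied to $eAe$, the elements $y\in Y$
which are invertible in $eAe$ are dense in $Y$. Take one of them, and let $P$
be its minimal polynomial in $A$. Multiplying the equation $P(y)=0$ by $1-e$,
we get $P(0)=0$. So $P=TQ$ with $\deg Q\le n-1$, and $y\cdot Q(y)e=0$.
Hence $Q(y)e=0$, which means that $y$ has degree $\le n-1$ in $eAe$.
This is a closed condition, so it holds on all of $Y$.
\end{proof}

\subsection{The case of a single eigenvalue}

We start with a consequence of Zelmanov's theorem which is valid in every
characteristic.

\begin{lemma}\label{unip}
Let $z_1,\dots,z_r$ be elements of a $K$-algebra, and let $J$ be the nonunital
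subalgebra they generate. Suppose that for some $k$ we have $(w-1)^k=0$ for all
$w$ in the monoid generated by the elements $1+z_i$. Then $J^c=J^{c+1}$ for
some $c$.
\end{lemma}

\begin{proof}
Let $R$ be the quotient of the free ring $\ZZ\langle z_1,\dots,z_r\rangle$ by
the stated relations, and let $I\subset R$ be the ideal generated by the $z_i$.
Each $R/I^j$ is a finitely generated abelian group. Let $p$ be the
characteristic of $K$ if it is positive, and $p=2$ otherwise. Then
$$
\dim_K\,(R/I^j)\otimes K\le\dim_{\FF_p}\,(R/I^j)\otimes\FF_p .
$$
The finite ring $(R/I^j)\otimes\FF_p$ is spanned by the monoid generated by
the $1+z_i$. Every element $w$ of this monoid satisfies
$w^{p^k}-1=(w-1)^{p^k}=0$. So the monoid is a finite $r$-generator group of
exponent dividing $p^k$. By Theorem \ref{zel}, the right hand side is at most
$\beta(r,p^k)$ for all $j$. Therefore the images of the ideals $I^j$ span a
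chain of subspaces of $R\otimes K$ which stabilizes. These subspaces map onto
the spaces $J^j$.
\end{proof}

To apply this lemma we use formal arcs.

\begin{lemma}\label{arc}
Let $Y$ be an irreducible subset of a finite dimensional vector space $W$, and
let $y_0,y_1\in Y$. Then there is $y(t)\in W\otimes K[[t]]$ such that:

(i) $y(0)=y_0$;

(ii) every polynomial on $W$ that vanishes on $Y$ vanishes at $y(t)$;

(iii) every polynomial on $W$ that vanishes at $y(t)$ vanishes at $y_1$.
\end{lemma}

\begin{proof}
If $y_0=y_1$, take a constant arc. Otherwise the two points lie on an
irreducible curve $C$ in the closure of $Y$ (\cite[\S6]{Mu}). Take a point over
$y_0$ on the normalization of $C$, and a local parameter $t$ at this point.
Expansion in $t$ embeds the coordinate ring of $C$ in $K[[t]]$, and this
embedding defines $y(t)$.
\end{proof}

\begin{proposition}\label{single}
Let $M$ be a connected monoid of degree $\le n$ in $A$. Suppose that $x^N$ has
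only one eigenvalue for every invertible $x\in M$. Then $K[M]$ is locally
finite.
\end{proposition}

\begin{proof}
Write $(\ad x)(a)=xa-ax$, and $(\Ad x)(a)=xax^{-1}$ for invertible $x$.
If $x\in M$ is invertible, then $(x^N-\lambda)^n=0$ for some $\lambda\in K$.
Left and right multiplication by $x^N-\lambda$ commute, so
\begin{equation}\label{engel}
(\ad x^N)^{2n-1}(a)=0\quad\text{for all }a\in A .
\end{equation}
For fixed $a$ this is a polynomial condition on $x$. By Lemma \ref{gen}, it
holds for all $x\in M$.

Let $x_1,\dots,x_r\in M$. We have to show that $K[x_1,\dots,x_r]$ is finite
dimensional. Choose an irreducible set $X\subset M$ containing $1$ and all the
$x_i$. Apply Lemma \ref{arc} to the Cartesian product of $r$ copies of $X$ and
to its points $(1,\dots,1)$ and $(x_1,\dots,x_r)$. We obtain elements
$$
y_1,\dots,y_r\in A\otimes K[[t]]\subset A[[t]],\qquad y_i\equiv1\pmod t .
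$$
Let $S$ be the monoid and $H$ the group which they generate in $1+tA[[t]]$.
Put $F=K((t))$, and regard $A\otimes F$ as a subalgebra of the $F$-algebra
$A((t))$.

By part (ii) of Lemma \ref{arc}, every $w\in S$ satisfies $\Phi_n(w)=0$ and
(\ref{engel}). Thus $S$ has degree $\le n$ over $F$, and by Corollary \ref{inv}
so does $H$.

We claim that $H$ is nilpotent. Let $w\in S$. The operator $(\ad w^N)^{2n-1}$
on $A[[t]]$ is $K[[t]]$-linear and kills $A$, so it is zero. The operator
$\Ad w^N-1$ is the product of $\ad w^N$ and of right multiplication by
$w^{-N}$, and these commute. Hence $((\Ad w)^N-1)^{2n-1}=0$. Write
$$
T^N-1=(T-1)^qQ(T),\qquad Q\in K[T],\quad Q(1)\ne0 .
$$
Since $\Ad w$ is the identity modulo $t$, the operator $Q(\Ad w)$ is injective
on $A[[t]]$. Therefore
$$
(\Ad w-1)^{q(2n-1)}=0\quad\text{for all }w\in S .
$$
So Lemma \ref{unip} applies to the operators $z_i=\Ad y_i-1$ on $A[[t]]$.
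Let $J$ and $c$ be as in that lemma. Then $J^c=J^j$ for all $j\ge c$, while
$J^j$ maps $A[[t]]$ into $t^jA[[t]]$. Hence $J^c=0$, and $1+J$ is a nilpotent
group containing $\Ad H$. The kernel of $\Ad$ is central in $H$, so the claim
follows.

A finitely generated nilpotent group is polycyclic, so $H$ is a product
$\langle h_1\rangle\cdots\langle h_s\rangle$ of cyclic subgroups. Thus $F[H]$
is spanned by $F[h_1]\cdots F[h_s]$, and has dimension at most $D=n^s$ over
$F$. This means that for any words $w_0,\dots,w_D$ in $r$ letters, the
polynomial map $w_0\wedge\dots\wedge w_D$ vanishes at $(y_1,\dots,y_r)$.
By part (iii) of Lemma \ref{arc}, it vanishes at $(x_1,\dots,x_r)$.
Hence $\dim K[x_1,\dots,x_r]\le D$.
\end{proof}

\subsection{Proof of Theorem \ref{conn}}

We use induction on $n$. For $n=1$ the monoid consists of scalars, and there is
nothing to prove.

Let $n>1$. We may assume that $A=K[M]$. Let $L$ be the ideal from Lemma
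\ref{lf}(i). It is enough to show that $A/L=0$. The image of $M$ in $A/L$ is
connected and has degree $\le n$. So we may assume that $A$ has no nonzero
locally finite ideals, and we have to show that $A=0$.

Suppose that $A\ne0$. Choose an $n$-maximal monoid $\widetilde M\supset M$ in
$A$. The connected monoid $\widetilde M^\circ$ contains $M$ and so spans $A$.
Hence we may assume that $M=\widetilde M^\circ$.

If $M$ contains an idempotent $e\ne0,1$, then $eAe$ is spanned by $eMe$.
By Proposition \ref{corner} and the induction assumption, $eAe$ is locally
finite. By Lemma \ref{lf}(ii), $AeA$ is a nonzero locally finite ideal, which
is impossible.

So $M$ contains no such idempotent. By Proposition \ref{idem}, the element
$x^N$ has only one eigenvalue for every invertible $x\in M$. By Proposition
\ref{single}, $A$ itself is locally finite. This is again a contradiction,
and the proof is complete.

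\section{Proofs of Theorems \ref{pow} and \ref{rb}}

\subsection{Proof of Theorem \ref{pow}}

We may assume that $K$ is algebraically closed. Embed $G$ in an $n$-maximal
monoid $M$. By Proposition \ref{comp}, the monoid $M^\circ$ contains $g^N$ for
all $g\in G$. The set of these powers is closed under inversion, so
$G^N\subset M^\circ$. By Theorem \ref{conn}, the algebra $K[M^\circ]$ is locally
finite, and hence so is $K[G^N]$.

\subsection{A uniform version}

Theorem \ref{pow} holds for all fields and all algebras, so it can be applied
to an ultraproduct.

\begin{proposition}\label{unif}
There is a function $c(r,n)$ such that for every field $K$, every group $G$ of
degree $\le n$ in a $K$-algebra, and all $g_1,\dots,g_r\in G$, we have
$$
\dim K[g_1^N,\dots,g_r^N]\le c(r,n).
$$
\end{proposition}

\begin{proof}
Suppose that there is no bound for some $r$ and $n$. Then for each $j$ there
are a field $K_j$, a $K_j$-algebra $A_j$, a group $G_j$ of degree $\le n$ in
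$A_j$, and elements $g_{1j},\dots,g_{rj}\in G_j$ whose $N$-th powers generate
an algebra of dimension at least $j$. Let $K$, $A$, $G$ and $g_i$ be the
ultraproducts of these data with respect to a nonprincipal ultrafilter.

Every element of $G_j$ satisfies a monic equation of degree $n$ over $K_j$, so
$G$ has degree $\le n$ over $K$. By Theorem \ref{pow}, the algebra
$K[g_1^N,\dots,g_r^N]$ is finite dimensional. Hence there is $\ell$ such that
every word of length $\ell$ in the $g_i^N$ is a linear combination of shorter
words. These are finitely many linear relations, so the same is true in $A_j$
for infinitely many $j$. For such $j$, the dimension in question is at most
$1+r+\dots+r^{\ell-1}$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{rb}}

We will show that one can take
$$
f(m,n)=\beta(m,N)\cdot c\bigl(\delta(m,N),n\bigr).
$$

Assume first that $G$ is finite. By Theorem \ref{ns}, the group $G^N$ is
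generated by $\delta(m,N)$ elements of the form $g^N$. As it is finite, they
also generate it as a monoid. So $\dim K[G^N]\le c(\delta(m,N),n)$ by
Proposition \ref{unif}. By Theorem \ref{zel}, the index of $G^N$ is at most
$\beta(m,N)$. Hence $\dim K[G]\le f(m,n)$.

The general case reduces to this one by specialization, as in Malcev's theorem
\cite{Ma}. Using the regular representation of the ambient algebra, we may
assume that $G\subset GL_s(K)$. Let $D=\dim K[G]$. Choose $D$ linearly
independent elements of $G$, and a nonzero $D\times D$ minor $\Delta$ of the
matrix formed by their coordinates. Let $R\subset K$ be the subring generated
by $\Delta^{-1}$ and the entries of the generators of $G$ and of their
inverses. The quotient of $R$ by a maximal ideal is a finite field $k$.
Let $\overline G$ be the image of $G$ in $GL_s(k)$. It is a finite
$m$-generator group.

The condition $\Phi_n(g)=0$ is a system of polynomial equations with integer
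coefficients in the entries of $g$. So $\overline G$ has degree $\le n$ over
$k$. Since $\Delta$ is nonzero in $k$, we obtain
$D\le\dim k[\overline G]\le f(m,n)$, as required.

\section{Applications}

\subsection{The algebras $B(P)$}

\begin{corollary}\label{largest}
The algebra $B(P)$ defined by (\ref{rel}) has a largest finite dimensional
quotient, and its dimension is at most $f(m,n)$. In particular, a residually
finite dimensional algebra spanned by a finitely generated group of bounded
degree is finite dimensional.
\end{corollary}

\begin{proof}
The ideals of finite codimension in $B(P)$ are closed under finite
intersections. Their codimensions are at most $f(m,n)$ by Theorem \ref{rb}.
So one of them is contained in all the others.
\end{proof}

There is also a version over commutative rings.

\begin{corollary}
Let $R$ be a commutative ring, and let $A$ be an $R$-algebra which is finitely
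generated as an $R$-module. Suppose that $A$ is spanned by a group
$G=\langle g_1,\dots,g_m\rangle\subset A^\times$, and that each element of $G$
satisfies a monic equation of degree $n$ over $R$. Then $A$ is spanned over $R$
by the positive words in the $g_i$ of length less than $f(m,n)$.
\end{corollary}

\begin{proof}
Let $\mathfrak m\subset R$ be a maximal ideal. The algebra $A/\mathfrak mA$ has
dimension at most $f(m,n)$, and is generated by the $g_i$, since their inverses
are polynomials in them. The span of the positive words of length $\le\ell$
grows strictly with $\ell$ until it is the whole algebra. So the words of
length less than $f(m,n)$ span $A/\mathfrak mA$. This holds for all
$\mathfrak m$, and Nakayama's lemma gives the result.
\end{proof}

\subsection{Infinite dimensional representations}

We say that a representation $\rho:\Gamma\to GL(V)$, with $V$ of any dimension,
has {\it bounded degree} if $\rho(\Gamma)$ has degree $\le n$ for some $n$.

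\begin{theorem}\label{crit}
Let $\Gamma$ be a finitely generated group and $K$ a field. The following
conditions are equivalent:

(i) for every representation $\rho$ of $\Gamma$ of bounded degree over $K$,
the algebra $K[\rho(\Gamma)]$ is finite dimensional;

(ii) the group $\Gamma/\Gamma^e$ is finite for every $e\ge1$.

Moreover, for representations of degree $\le n$, the conclusion of (i) holds as
soon as $\Gamma/\Gamma^{N(n)}$ is finite.
\end{theorem}

\begin{proof}
The regular representation of $\Gamma/\Gamma^e$ has degree $\le e$, and spans
the group algebra of $\Gamma/\Gamma^e$. So (i) implies (ii). Conversely, let
$\rho$ have degree $\le n$, and let $\Gamma^N$ have finite index. Then
$\Gamma^N$ is finitely generated, so $K[\rho(\Gamma^N)]$ is finite dimensional
by Theorem \ref{pow}. Finitely many translates of this algebra span
$K[\rho(\Gamma)]$.
\end{proof}

Condition (ii) holds for finitely generated solvable groups. It also holds for
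any finitely generated group of infinite exponent whose proper quotients are
finite, such as $PSL_k(\ZZ)$ for $k\ge3$ and the Grigorchuk group. For these
groups, every irreducible representation of bounded degree is therefore finite
dimensional.

\begin{corollary}
If an infinite finitely generated simple group $\Gamma$ has a nontrivial
representation of degree $\le n$, then its exponent divides $N(n)$.
\end{corollary}

\begin{proof}
Otherwise $\Gamma^N=\Gamma$. By Theorem \ref{crit}, $\Gamma$ then embeds in the
group of units of a finite dimensional algebra. This is impossible, since
finitely generated linear groups are residually finite \cite{Ma}.
\end{proof}

\subsection{Composition factors}

The results of Section 3 also give an explicit statement of Jordan type, in
which the number of generators plays no role.

\begin{proposition}
Let $K$ be algebraically closed, let $\dim V<\infty$, and let $G\subset GL(V)$
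have degree $\le n$. Then every composition factor of $V$ as a $G^N$-module has
dimension at most $2^{n-1}$.
\end{proposition}

\begin{proof}
Embed $G$ in an $n$-maximal monoid $M\subset\mathrm{End}(V)$. By Lemma \ref{eq}
and Proposition \ref{comp}, $H=M\cap GL(V)$ is an algebraic group and
$G^N\subset H^0$. So it suffices to bound the dimension of a composition factor
$V'$ of $V$ as an $H^0$-module.

The image of $H^0$ in $GL(V')$ is a connected reductive group of degree
$\le n$. A generic element of its maximal torus separates the weights, so $V'$
has at most $n$ distinct weights. Let $v$ be a highest weight vector, and let
$\alpha_1,\dots,\alpha_s$ be the negative roots. The root subgroup of $\alpha$
acts by operators $\sum_ju^jX_{\alpha,j}$, where $X_{\alpha,0}=1$ and
$X_{\alpha,j}$ shifts weights by $j\alpha$. The space $V'$ is spanned by the
vectors $X_{\alpha_1,j_1}\cdots X_{\alpha_s,j_s}v$ (see \cite[\S27, \S31]{Hu}).

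If such a vector is nonzero, the weights of its successive partial products
form a descending chain of weights of $V'$, starting at the highest one. This
chain determines the nonzero steps $j_i\alpha_i$. Since the root system is
reduced, it determines $j_1,\dots,j_s$. There are at most $2^{n-1}$ such chains.
\end{proof}

\subsection{Degree three}

In small degree no finiteness assumption is needed. The following proof is a
linear version of Burnside's argument for exponent $3$ \cite{Bu}.

\begin{proposition}
A finitely generated group $G$ of degree $\le3$ spans a finite dimensional
algebra.
\end{proposition}

\begin{proof}
By induction on the number of generators, we may assume that
$G=\langle H,a\rangle$, where $H$ is a subgroup and $D=K[H]$ is finite
dimensional. Let $V_j$ be the span of all products of elements of $D$ and at
most $j$ factors $a^{\pm1}$. Each $V_j$ is finite dimensional, so it suffices to
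show that $V_3=V_2$.

For $g\in G$, the element $g^2$ is a linear combination of $g$, $1$ and
$g^{-1}$. Taking $g=bh$ with $b=a^{\pm1}$ and $h\in H$, we get $bDb\subset V_1$.
So only the products $bDb^{-1}Db$ remain to be considered. Since $b^{-1}$ is a
linear combination of $b^2$, $b$ and $1$, we have
$$
bDb^{-1}Db\subset(bDb)(bDb)+(bDb)Db+bDb\subset V_2 . \qedhere
$$
\end{proof}

{\bf Remark.} We do not know whether the same holds in degree $4$. A positive
answer would contain Sanov's theorem on groups of exponent $4$ \cite{Sa}, and a
positive answer in degree $5$ would contain the Burnside problem for exponent
$5$. For large degrees the statement is false, by \cite{NA}.

\end{document}
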